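\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\pf{\noindent{\bf Proof }}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\title{Characterization of the families of circles which test polyanalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-parameter family of circles tests polyanalyticity of order $\nu$ if every continuous function which extends meromorphically inside each circle, with at most a pole of order $\nu$ at the center, has the form $h_0+\ov z h_1+\cdots+\ov z^{\nu}h_{\nu}$ with analytic $h_j$. We prove that a rectifiable family has this property if and only if its closed discs have no common point and it contains no separating circle. In particular, for chains of distinct circles, Agranovsky's theorem holds for all continuous functions and with no condition on the discriminant set. For $C^2$ functions the criterion is valid for all continuous families. For continuous functions it is not: we construct a non-analytic continuous function which extends analytically inside all unit circles centered on a Jordan arc with prescribed end points.
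\end{abstract}

\section{Introduction}\label{S:intro}

The strip problem asks which one-parameter families of closed curves force a function, analytically extendible inside each curve, to be analytic. Rotation invariant families were studied by Globevnik \cite{G1}. General families of circles were treated by Agranovsky and Globevnik \cite{AG} for rational and real-analytic functions, and general Jordan curves by Agranovsky \cite{A1} in the real-analytic category. For translates of one curve see \cite{G3,L}.

For continuous functions and circles the principal results are due to Tumanov \cite{T1,T2}. The family in \cite{T2} is piecewise $C^3$, its end discs have disjoint closures, its centers and radii satisfy $|c'|>|r'|$, and no circle lies inside another.

Agranovsky \cite{A} allowed a pole of order $\nu$ at the center and obtained a test for polyanalytic functions. He considered $C^1$ {\it chains}, that is, families which grow out of a point $a$ and shrink to a point $b\ne a$. Nested circles are permitted, but there are two restrictions. The function must be of class $C^\nu$ and {\it regular}, a condition on its zero set modelled on real-analytic functions. For $\nu>0$ the chain must satisfy a condition (*): its discriminant set contains no curve from $a$ to $b$. Later Globevnik \cite{G4} proved the test for continuous functions and all $\nu$ in the case of two pencils of hyperbolic circles or horocycles in a disc. It was suggested in \cite{A} that the shrinking to points could be replaced by the absence of a point surrounded by all the circles.

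In this article we give a necessary and sufficient condition, valid for continuous functions, all $\nu$, and all rectifiable families of circles. To our knowledge it is new even for $\nu=0$. We also show that the regularity of the family cannot be reduced to mere continuity.

\section{Main results}\label{S:main}

We write $D(c,r)$ for the open disc with center $c$ and radius $r>0$, and $C(c,r)$ for its boundary. We put $\Delta=D(0,1)$ and $\T=C(0,1)$. The area measure is $dA$.

\subsection{Formulation of the main results}

A {\it family of circles} $C_t=C(c(t),r(t))$, $t\in I$, is given by continuous functions $c:I\to\C$ and $r:I\to(0,\infty)$ on an arbitrary interval $I$. It is {\it rectifiable} if $c$ and $r$ have bounded variation on compact subintervals. Every piecewise $C^1$ family is rectifiable. Put
$$D_t=D(c(t),r(t)),\qquad \Omega=\bigcup_{t\in I}C_t,\qquad U=\bigcup_{t\in I}D_t .$$

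Fix an integer $\nu\ge0$. A function is {\it polyanalytic of order $\nu$} in an open set if it equals $\sum_{j=0}^\nu h_j(z)\ov z^j$ with analytic $h_j$. Equivalently, $\partial_{\ov z}^{\nu+1}f=0$ in the sense of distributions. A continuous function $f$ {\it $\nu$-extends} from $C(c,r)$ if $(z-c)^\nu f(z)$ extends analytically inside this circle, that is, if
\begin{equation}\label{E:moments}
\int_0^{2\pi}f(c+re^{i\theta})e^{ik\theta}d\theta=0\qquad\mbox{for all integers }k>\nu .
\end{equation}

\begin{definition}
A circle $C_\tau$ of the family is {\it separating} if every disc $D_t$ either lies in $D_\tau$ or contains $D_\tau$, and some $D_t$ contains $D_\tau$ properly.
\end{definition}

\begin{theorem}\label{T:main}
For a rectifiable family of circles the following are equivalent.
\begin{enumerate}
\item Every $f\in C(\Omega)$ which $\nu$-extends from all the circles $C_t$ is polyanalytic of order $\nu$ in $U$.
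\item The family satisfies the two conditions

{\rm (A)} the closed discs $\ov D_t$ have no common point;

{\rm (B)} there is no separating circle.
\end{enumerate}
If only {\rm (A)} is assumed, then every such $f$ is polyanalytic of order $\nu$ either in $U$ or inside some separating circle.
\end{theorem}

If the function is smoother, then the family needs no regularity.

\begin{theorem}\label{T:C2}
Theorem \ref{T:main} holds for every continuous family of circles if the functions $f$ are required to be $C^2$ in a neighborhood of $\Omega$.
\end{theorem}

In particular, (A) alone suffices for real-analytic functions. The natural common generalization of the two theorems is false.

\begin{theorem}\label{T:wild}
Let $a\neq b$. In every neighborhood of the segment $[a,b]$ there is a Jordan arc $\Gamma$ from $a$ to $b$ with the following property. Some $f\in C(\C)$ extends analytically inside every circle $C(x,1)$, $x\in\Gamma$, but is not polyanalytic of any order in $\bigcup_{x\in\Gamma}D(x,1)$.
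\end{theorem}

For $|a-b|>2$ this family satisfies (A) and (B). Its end discs have disjoint closures and no two of its circles are nested. So the regularity assumptions in Tumanov's theorem \cite{T2} cannot be removed altogether.

\subsection{Examples and corollaries}\label{S:examples}

The first two examples prove the necessity of (A) and (B) in Theorems \ref{T:main} and \ref{T:C2}. They are variants of the known example $z^2/\ov z$; see \cite{G2}.

\medskip\noindent
1. {\it A common point.} Let $0\in\ov D_t$ for all $t$. On $C(c,r)$ we have
\begin{equation}\label{E:inverse}
\frac1{\ov z}=\frac{z-c}{r^2+\ov c(z-c)} .
\end{equation}
The right hand side is analytic in $\ov D(c,r)$ if $|c|<r$, and equals $(z-c)/(\ov cz)$ if $|c|=r$. Hence the $C^2$ function $z^4/\ov z$ extends analytically inside every $C_t$. It is nowhere polyanalytic.

\medskip\noindent
2. {\it A separating circle.} We may assume that this circle is $\T$. Put $f=0$ in $\Delta$ and $f=(z-1/\ov z)^3$ outside $\Delta$. This $C^2$ function extends analytically inside every $C_t$, by (\ref{E:inverse}). It is not real-analytic, hence not polyanalytic, in any disc properly containing $\Delta$.

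\medskip\noindent
3. {\it A chain which violates {\rm (*)}.} The discriminant set of \cite{A} is the closure of the set of points $c(t)+r(t)w$, where $|w|<1$ and $w$ is a root of the nonzero polynomial $\ov c'(t)w^2+2r'(t)w+c'(t)$. Take
$$c(t)=(2t-1)^3/6,\qquad r(t)=t(1-t),\qquad 0<t<1 .$$
The equation reduces to $(1-2t)(w^2+1)+2w=0$. Its root in $\Delta$ is continuous in $t$, so the discriminant set joins the end points $\mp1/6$. This chain is covered by the following statement.

\begin{corollary}\label{C:chains}
Consider a rectifiable family of pairwise distinct circles of one of the following types:
\begin{enumerate}
\item a chain: $I=(0,1)$, and $C_t$ shrinks to different points as $t\to0$ and as $t\to1$;
\item $I=[0,1]$ and $\ov D_0\cap\ov D_1=\emptyset$;
\item a periodic family, $t\in\mathbb R/\mathbb Z$, which satisfies {\rm (A)}.
\end{enumerate}
Then every $f\in C(\Omega)$ which $\nu$-extends from all $C_t$ is polyanalytic of order $\nu$ in $U$.
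\end{corollary}

Case 1 removes the smoothness of $f$, its regularity and the condition (*) from the main theorem of \cite{A}. It also contains Theorem 1.1 of \cite{G4}. Case 2 contains the theorem of \cite{T2}. A chain which repeats a circle may violate (B), and then Example 2 applies.

\subsection{Comments on the proofs and plan of the article}

We use neither the argument principle of \cite{A} nor the CR extension technique of \cite{T2,G4}. The main point, proved in Section \ref{S:linked}, is a convexity property. Certain area integrals do not change along the family. As a result, extendibility passes from two crossing circles to the arc of the pencil between them.

When the two circles become externally tangent, this arc degenerates into two pencils of horocycles. In Section \ref{S:horo} we show that two pencils of horocycles in one disc force polyanalyticity there. In Section \ref{S:end} we find such a disc and spread the conclusion along the family.

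Theorem \ref{T:wild} is proved in Section \ref{S:wild}. The arc comes from a Venetian blind construction. The idea of moving a circle in this way is due to Chang and Cs\"ornyei \cite{CC}, who showed that a circle with two short variable arcs deleted can be translated within arbitrarily small area. We need an estimate of length on every other circle instead, so we give a full proof. The function is then built by successive corrections with peak functions, as in the proof of the Rudin--Carleson interpolation theorem. Section \ref{S:concluding} contains further remarks.

\section{Linked discs and pencils of circles}\label{S:linked}

In Sections \ref{S:linked}--\ref{S:end} the family satisfies (A), $f\in C(\Omega)$, and ``polyanalytic'' means ``polyanalytic of order $\nu$''. A point of $\ov D_t$ lies outside some $\ov D_s$, hence on an intermediate circle. Thus $\Omega=\bigcup\ov D_t$. All discs considered in these sections have closures in $\Omega$.

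A disc is {\it admissible} if $f$ $\nu$-extends from its boundary. By (\ref{E:moments}), a limit of admissible discs is admissible. A {\it path} is a continuous family of discs $E_t$, not necessarily the given one. It may be traversed in either direction. For $D=D(c,r)$ put $q_D(z)=r^2-|z-c|^2$.

\begin{definition}
Two discs $D,D'$ are {\it linked}, $D\sim D'$, if they intersect and
\begin{equation}\label{E:linked}
\int(1_D-1_{D'})\frac{f(z)h(z)}{(\ov z-\ov\zeta)^{\nu+2}}\,dA(z)=0
\end{equation}
for all polynomials $h$ and all $\zeta\in D\cap D'$.
\end{definition}

The integrand is supported off $D\cap D'$, so the integral is antianalytic in $\zeta\in D\cap D'$. It is therefore enough to verify (\ref{E:linked}) on a nonempty open subset. In particular,
\begin{equation}\label{E:trans}
D\sim D',\quad D'\sim D'',\quad D\cap D'\cap D''\ne\emptyset\quad\Longrightarrow\quad D\sim D''.
\end{equation}
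We call a path of admissible discs {\it coherent} if, for each $t$, we have $E_s\sim E_t$ for all $s$ near $t$.

\begin{lemma}\label{L:coherent}
A rectifiable path of admissible discs is coherent. If $f$ is $C^2$ near $\Omega$, then every path of admissible discs is coherent.
\end{lemma}
\pf
Restrict $t$ to a compact interval so short that all $E_t$ contain a common disc $B$. Fix $\zeta\in B$ and a polynomial $h$. Let $\phi\in C(\C)$ agree with $fh(\ov z-\ov\zeta)^{-\nu-2}$ on the compact set $\bigcup\ov E_t\setminus B$. We must show that
$$m(c,r)=\int_{D(c,r)}\phi\,dA$$
is constant on the path. This function is $C^1$, and
\begin{equation}\label{E:dm}
dm=r\int_0^{2\pi}\phi(c+re^{i\theta})\bigl(dr+{\rm Re}(e^{-i\theta}dc)\bigr)d\theta .
\end{equation}
(For smooth $\phi$ this is Green's formula, and the general case follows by approximation.) By (\ref{E:inverse}), $(\ov z-\ov\zeta)^{-1}$ extends analytically from $\partial E_t$ with a zero at the center. Hence $\phi$ extends analytically with a zero of order at least two at the center. Its Fourier coefficients of orders $0,\pm1$ vanish, so $dm=0$ at every point of the path.

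Consequently the increment of $m$ between two points of the path at distance $\delta$ is $o(\delta)$, uniformly. If the path is rectifiable, summation over fine partitions shows that $m$ is constant on it.

If $f\in C^2$, we can take $\phi\in C^2$, and then $m\in C^3$ by (\ref{E:dm}). By the Morse--Sard theorem \cite{M}, the critical values of a real $C^3$ function of three variables form a null set. So ${\rm Re}\,m$ and ${\rm Im}\,m$ map the path onto intervals of length zero.
\qed

\begin{lemma}\label{L:transport}
Suppose that a disc $H$ meets all discs of a coherent path and is linked with one of them. Then it is linked with all of them.
\end{lemma}
\pf
For $s$ near $t$ we have $E_s\sim E_t$ and $H\cap E_s\cap E_t\neq\emptyset$. By (\ref{E:trans}), the relations $H\sim E_s$ and $H\sim E_t$ are equivalent.
\qed

Two discs $D,D'$ {\it cross} if their boundaries meet in exactly two points. The {\it segment} $[D,D']$ is then the smooth path $E_s$, $0\le s\le1$, defined by
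$$q_{E_s}=(1-s)q_D+sq_{D'} .$$
The circles $\partial E_s$ pass through the two points, and $D\cap D'\subset E_s\subset D\cup D'$.

\begin{proposition}\label{P:segment}
If two linked discs $D,D'$ cross, then all discs of the segment $[D,D']$ are admissible.
\end{proposition}
\pf
We may assume that $0\in L:=D\cap D'$. First we show that
\begin{equation}\label{E:hk}
\int(1_D-1_{D'})f\,h\,\ov k\,dA=0
\end{equation}
whenever $h$ is bounded and analytic in $D\cup D'$, and $k$ is bounded and analytic in $\C\setminus\ov L$ with $k=O(z^{-\nu-2})$ at infinity.

Let $\rho<1$. By Runge's theorem, $h(\rho z)$ is a uniform limit of polynomials on $D\cup D'$. The function $k(z/\rho)$ is the derivative of order $\nu+1$ of a function which is analytic off $\rho\ov L$ and vanishes at infinity. By Cauchy's formula it is therefore, for $z\notin L$, a superposition of the kernels $(z-\zeta)^{-\nu-2}$, with $\zeta$ on a contour in $L$. Thus (\ref{E:linked}) gives (\ref{E:hk}) for $h(\rho z)$ and $k(z/\rho)$. Now let $\rho\to1$ and use bounded convergence.

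Let $p_1,p_2$ be the common points of the two circles, and let $\xi=\lambda(z-p_1)/(z-p_2)$. For a suitable constant $\lambda$, after interchanging $D$ and $D'$ if necessary,
$$D=\{0<\arg\xi<\pi\},\qquad D'=\{\alpha<\arg\xi<\alpha+\pi\},\qquad 0<\alpha<\pi .$$
Let $h_1$ be the branch of $e^{-i\log\xi}$ in $D\cup D'$ with $0<\arg\xi<\pi+\alpha$. Let $k_1$ be the branch in the complement of $\ov L$ with $-\pi<\arg\xi<\alpha$. Both are bounded. On the two open lunes $D\setminus\ov{D'}$ and $D'\setminus\ov D$ define $\vartheta\in(0,\alpha)$ by $\vartheta\equiv\arg\xi \pmod\pi$. The two branches of the argument equal $\vartheta,\vartheta$ on the first lune, and $\vartheta+\pi,\vartheta-\pi$ on the second. Hence
$$h_1\ov{k_1}=e^{2\vartheta}\quad\mbox{on both lunes}.$$

Apply (\ref{E:hk}) with $h=h_0h_1^n$ and $k=z^{-\nu-2}k_1^n$, where $h_0$ is a polynomial. With $\phi=fh_0\ov z^{-\nu-2}$ we get
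$$\int(1_D-1_{D'})\,\phi\,e^{2n\vartheta}dA=0,\qquad n=0,1,\dots$$
By the Weierstrass theorem and bounded convergence, $e^{2n\vartheta}$ can be replaced by the indicator of $\{\vartheta<\vartheta_0\}$. Each $E_s$ has the form $\{\vartheta_0<\arg\xi<\vartheta_0+\pi\}$ with $0\le\vartheta_0\le\alpha$. Therefore
$$\int(1_D-1_{E_s})\,\phi\,dA=0,\qquad 0\le s\le1 .$$

Differentiate in $s$ by (\ref{E:dm}). Write $E_s=D(c,r)$, $z=c+rw$, $w=e^{i\theta}$ and $p_j=c+rw_j$. The last factor in (\ref{E:dm}) is $(q_{D'}-q_D)\,ds/2r$. The function $q_{D'}-q_D$ is real affine, nonconstant, and vanishes at $p_1,p_2$. So on $|w|=1$ it is a nonzero multiple of $(w-w_1)(w-w_2)/w$. Since $1/\ov z=w/(r+\ov cw)$, we obtain
$$\int_0^{2\pi}f(c+rw)\,w^{\nu+1}(w-w_1)(w-w_2)\,\frac{h_0(c+rw)}{(r+\ov cw)^{\nu+2}}\,d\theta=0 .$$
Here $|c|<r$, so by approximation the fraction can be replaced by any function analytic near $\ov\Delta$. Take $w^j(w-Rw_1)^{-1}(w-Rw_2)^{-1}$, $j\ge0$, and let $R\downarrow1$. Bounded convergence gives (\ref{E:moments}).
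\qed

\section{Pencils of horocycles}\label{S:horo}

The {\it horodiscs} of a disc $H$ at a point $p\in\partial H$ are the discs $p+\lambda(H-p)$, $0<\lambda\le1$. We say that $H$ is {\it filled at} $p$ if all of them are admissible. In this case each of them is also filled at $p$, and is linked with $H$ by Lemmas \ref{L:coherent} and \ref{L:transport}.

\begin{lemma}\label{L:tangent}
Let $E_t$, $\alpha\le t\le\beta$, be a coherent path and let $H\sim E_\alpha$. Suppose that $H$ meets $E_t$ for $t<\beta$ but does not meet $E_\beta$. Then $H$ and $E_\beta$ are externally tangent, and both are filled at the point of tangency.
\end{lemma}
\pf
Tangency follows from continuity; let the point be $0$. For $t<\beta$ close to $\beta$ the discs $H$ and $E_t$ cross, and they are linked by Lemma \ref{L:transport}. So $[H,E_t]$ consists of admissible discs. Let $c_0,c_1$ be the centers of $H,E_\beta$, and $c_s=(1-s)c_0+sc_1$. As $t\to\beta$,
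$$(1-s)q_H+sq_{E_t}\to|c_s|^2-|z-c_s|^2 .$$
Thus $D(c_s,|c_s|)$ is admissible whenever $c_s\ne0$. Since $0\in[c_0,c_1]$, these discs are exactly the horodiscs of $H$ and of $E_\beta$ at $0$.
\qed

The next statement is a case of Globevnik's theorem \cite[Theorem 1.1]{G4}. Lemma \ref{L:tangent} leads to a short proof.

\begin{proposition}\label{P:two}
If a disc is filled at two different points $p_1,p_2$, then $f$ is polyanalytic in it.
\end{proposition}
\pf
We may assume that the disc is $\Delta$. Let $\Lambda$ be the hyperbolic geodesic from $p_1$ to $p_2$. For $x\in\Lambda$, let $H_j$ be the horodisc at $p_j$ with $x\in\partial H_j$. The discs $H_1,H_2$ are externally tangent at $x$. Apply Lemma \ref{L:tangent} to $H_1$ and the path of horodiscs at $p_2$ from $\Delta$ to $H_2$. It shows that $H_1$ is filled at $x$. Every hyperbolic disc centered on $\Lambda$ is a horodisc of such an $H_1$ at $x$, and hence is admissible.

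For an integer $l\ge0$ and a function $h$ analytic near $\ov\Delta$, put
$$A_{l,h}(a)=\int_\Delta f(z)h(z)\frac{(z-a)^{\nu+1}(1-|z|^2)^l}{(1-a\ov z)^{l+\nu+2}}\,dA(z).$$
This function is analytic in $a\in\Delta$. The substitution $z=z(u)=(u+a)/(1+\ov au)$ turns it, up to a positive factor, into
$$\int_\Delta f_a(u)\,u^{\nu+1}(1-|u|^2)^l\,\frac{h(z(u))}{(1+\ov au)^{l+\nu+3}}\,dA(u),\qquad f_a(u)=(1+a\ov u)^\nu f(z(u)).$$
The fraction is an arbitrary function analytic near $\ov\Delta$. By the Weierstrass theorem in the radial variable, all $A_{l,h}(a)$ vanish if and only if $f_a$ $\nu$-extends from every circle $|u|=\rho<1$. On this circle
$$u^\nu f_a(u)=(u+a\rho^2)^\nu f(z(u)),$$
and $z(-a\rho^2)=a(1-\rho^2)/(1-|a|^2\rho^2)$ is the Euclidean center of its image. So all $A_{l,h}(a)$ vanish if and only if all hyperbolic discs centered at $a$ are admissible.

This is true for $a\in\Lambda$, hence for all $a\in\Delta$ by the uniqueness theorem. Thus $f$ $\nu$-extends from every circle in $\Delta$. A mollification $g$ of $f$ then $\nu$-extends from all small circles in its domain, and Taylor's formula gives
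$$0=\frac1{2\pi}\int_0^{2\pi}g(z+re^{i\theta})e^{i(\nu+1)\theta}d\theta=\frac{r^{\nu+1}}{(\nu+1)!}\,\partial_{\ov z}^{\nu+1}g(z)+O(r^{\nu+2}).$$
Hence $\partial_{\ov z}^{\nu+1}g=0$, and in the limit $\partial_{\ov z}^{\nu+1}f=0$.
\qed

\section{End of the proofs of Theorems \ref{T:main}, \ref{T:C2} and Corollary \ref{C:chains}}\label{S:end}

We start with two lemmas on the propagation of polyanalyticity.

\begin{lemma}\label{L:continue}
Let $E_t$, $0\le t\le1$, be a path of admissible discs. Let $f$ be polyanalytic in $E_0$ and in a disc $H$. Suppose that $H$ and all $E_t$ contain a common disc $B$, and that $\partial E_t$ meets $H$ for $t>0$. Then $f$ is polyanalytic in $W=\bigcup E_t$.
\end{lemma}
\pf
We may assume that the path is not constant. In $H\cup E_0$ write $f=P(z,\ov z)$, where $P(z,w)=\sum_{j=0}^\nu h_j(z)w^j$. Let $F_t$ be the meromorphic extension of $f$ into $E_t=D(c_t,r_t)$. Put $S_t(z)=\ov c_t+r_t^2/(z-c_t)$, so that $S_t(z)=\ov z$ exactly on $\partial E_t$. For $t>0$ we have
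\begin{equation}\label{E:FP}
F_t(z)=P(z,S_t(z))
\end{equation}
in $H\cap E_t$, because the two sides agree on a boundary arc of this convex domain.

Arbitrarily close to any $E_t$ there are $\nu+1$ distinct discs $E_{t_0},\dots,E_{t_\nu}$ with $t_i>0$. The equations (\ref{E:FP}) for these discs form a linear system for the $h_j$. Its Vandermonde determinant is a nonzero rational function. So the $h_j$ continue meromorphically from $B$ to $\bigcap_i E_{t_i}$, hence to $E_t$, and hence to $W$. The continuations agree because all these intersections and discs are convex and contain $B$. Identity (\ref{E:FP}) now holds throughout $E_t$.

Suppose that some $h_j$ has a pole at $p\in W$, and let $k$ be the highest order of these poles at $p$. Then $R(w)=\lim_{z\to p}(z-p)^kP(z,w)$ is a nonzero polynomial. Since $p\notin E_0$, there is $\sigma$ such that $p\in\partial E_\sigma$ and $p\in E_s\setminus\{c_s\}$ for all $s>\sigma$ close to $\sigma$. For these $s$ the function $F_s$ is analytic at $p$, so $R(S_s(p))=0$. But $S_s(p)\ne\ov p$, and $S_s(p)\to\ov p$ as $s\downarrow\sigma$. Thus $R$ has infinitely many roots, which is impossible.

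So the $h_j$ are analytic in $W$. Each $z\in W\setminus\ov E_0$ lies on some $\partial E_t$ with $t>0$, and there (\ref{E:FP}) gives $f(z)=P(z,\ov z)$. On $W\cap\ov E_0$ this equality holds by continuity.
\qed

\begin{lemma}\label{L:nested}
Let $E_t$, $\alpha\le t\le\beta$, be a coherent path and let $H\sim E_\alpha$. Suppose that $f$ is polyanalytic in $H$ but in none of the discs $E_t$, $t>\alpha$. Then all these discs contain $H$.
\end{lemma}
\pf
If a disc $E$ is linked with $H$ and crosses it, then $f$ is polyanalytic in $E$. This follows from Proposition \ref{P:segment} and Lemma \ref{L:continue}, applied to $[H,E]$. The same is trivially true if $E\subset H$. Hence $E_t\sim H$, $t>\alpha$, implies $E_t\supset H$. By Lemma \ref{L:transport}, this inclusion holds until the first moment when $E_t$ misses $H$. By continuity, there is no such moment.
\qed

\begin{proposition}\label{P:exists}
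If a coherent path satisfies {\rm (A)}, then $f$ is polyanalytic in one of its discs.
\end{proposition}
\pf
By Lemma \ref{L:nested} and (A), it suffices to find a disc $H$ which is linked with a disc of the path and in which $f$ is polyanalytic.

{\it Case 1: some disc $E_\alpha$ is disjoint from another disc of the path.} By Lemma \ref{L:tangent}, $E_\alpha$ is filled at some point $p$. By (A), there is $\beta$ with $p\notin\ov E_\beta$, say $\beta>\alpha$. The set of $t\in[\alpha,\beta]$ such that $p\in\partial E_t$ and $E_t$ is filled at $p$ is closed. Let $\sigma<\beta$ be its largest element.

Suppose that some $E_t$, $\sigma<t\le\beta$, misses $E_\sigma$, and take the first one. By Lemma \ref{L:tangent}, both discs are filled at their point of tangency. This point differs from $p$ by the choice of $\sigma$. By Proposition \ref{P:two} we can take $H=E_\sigma$.

Otherwise $E_\beta\sim E_\sigma$ by Lemma \ref{L:transport}. Shrink $E_\sigma$ through its horodiscs at $p$, and let $H$ be the first of them which misses $E_\beta$. It exists because $p\notin\ov E_\beta$. The disc $H$ is linked with $E_\sigma$ and filled at $p$. By Lemma \ref{L:tangent}, it is also filled at a point of $\partial E_\beta$. Again Proposition \ref{P:two} applies.

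{\it Case 2: every two discs of the path intersect.} Then every two are linked, by Lemma \ref{L:transport}. By (A) and Helly's theorem, three of them, $D,D',D''$, have closures with no common point. None of the three can contain another, so they cross pairwise. The closed convex set
$$\{(x,y)\in\mathbb R^2:\ x\le q_D(z),\ y\le q_{D'}(z)\ \mbox{ for some }z\in\ov{D''}\}$$
does not contain the origin. Separating it strictly from the origin, we find $s\in[0,1]$ such that $(1-s)q_D+sq_{D'}<0$ on $\ov{D''}$. So the closure of some disc of $[D,D']$ misses $\ov{D''}$.

The segments $[D,D']$ and $[D',D'']$ form a path, which is coherent by Proposition \ref{P:segment} and Lemma \ref{L:coherent}. It satisfies (A) and falls under Case 1. Hence $f$ is polyanalytic in one of its discs $H$. All its discs meet $D'$, so $H\sim D'$.
\qed

\noindent
{\bf Proof of Theorems \ref{T:main} and \ref{T:C2}.}
Necessity was shown in Section \ref{S:examples}. Assume (A), and let $f$ $\nu$-extend from all $C_t$. In both theorems the path $D_t$ is coherent by Lemma \ref{L:coherent}. Put
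$$T=\{t\in I: f\mbox{ is polyanalytic in }D_t\},\qquad W=\bigcup_{t\in T}D_t .$$
The set $T$ is closed in $I$, and nonempty by Proposition \ref{P:exists}. Suppose that $T\ne I$. We must find a separating circle $C_\tau$ with $\tau\in T$.

Let $J$ be a component of $I\setminus T$, and let $\tau\in T$ be an end point of $J$. By Lemma \ref{L:nested}, all $D_t$, $t\in J$, properly contain $D_\tau$. If both end points of $J$ belong to $T$, then their discs contain each other and so coincide. Replace $D_t$ by $D_\tau$ on each component $J$. This gives a continuous path of discs with union $W$. Hence $W$ is connected.

The circle $C_\tau$ does not meet $W$. Indeed, if it met $H=D_s$ with $s\in T$, then Lemma \ref{L:continue} would show that all $t$ near $\tau$ belong to $T$. Since $D_\tau\subset W$, it follows that $W=D_\tau$, for every component $J$. Thus $D_t\subset D_\tau$ for $t\in T$, and $D_t$ properly contains $D_\tau$ for $t\notin T$. The circle $C_\tau$ is separating.
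\qed

\noindent
{\bf Proof of Corollary \ref{C:chains}.}
Condition (A) is clear. Suppose that $C_\tau$ is separating. The closed sets $\{t:D_t\subset D_\tau\}$ and $\{t:D_t\supset D_\tau\}$ cover the parameter space and meet only at $\tau$. Hence $D_t\supset D_\tau$ on a whole component of the complement of $\tau$. In case 1 this contradicts $r(t)\to0$ at both ends. In case 2 one end disc contains $D_\tau$, and so meets the other end disc. In case 3 there is only one component, and (A) fails.
\qed

\section{Proof of Theorem \ref{T:wild}}\label{S:wild}

We write $\langle z,w\rangle={\rm Re}\,z\ov w$, and $|E|$ for the normalized length of a set $E\subset\T$. The {\it slices} of a set $Z\subset\C\times\T$ are $Z_x=\{\omega:(x,\omega)\in Z\}$. The function $x\mapsto|Z_x|$ is lower semicontinuous for open $Z$ and upper semicontinuous for compact $Z$. We will use the following consequence.

\medskip\noindent
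(S) {\it If compact sets $Z^\delta$ decrease to $Z$ as $\delta\downarrow0$, and all slices of $Z$ have measure $<\eps$, then so do all slices of $Z^\delta$ for small $\delta$.}

\medskip\noindent
Indeed, the compact sets $\{x:|Z_x^\delta|\ge\eps\}$ are nested and have empty intersection.

\begin{definition}
A compact set $\Gamma\subset\C$ is {\it $\eps$-thin} if there is an open set $V\subset\C\times\T$ such that $|V_x|>1-\eps$ for all $x\in\Gamma$, and
$$(x,\omega),(y,\omega')\in V,\quad x+\omega=y+\omega'\quad\Longrightarrow\quad|x-y|<\eps .$$
It is {\it thin} if it is $\eps$-thin for every $\eps>0$.
\end{definition}

In other words, after a small part of each circle $C(x,1)$ is deleted, circles with distant centers become disjoint.

\subsection{Construction of a thin arc}

In the next lemma distances on $\T$ are angular.

\begin{lemma}\label{L:blind}
Let $0<\eps<1$ and $\eta>0$. There are $\gamma>0$, a polygonal path $\Pi$ from $0$ to $1$ with edges $\sigma_j$, and closed sets $G_j\subset\T$ with $|G_j|\ge1-\eps$, such that for every $\omega\in\T$ the set
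$$\{\langle\omega,p\rangle:\ p\in\sigma_j\mbox{ for some $j$ with }{\rm dist}(\omega,G_j)\le\gamma/2\}$$
has length at most $\eta$.
\end{lemma}
\pf
Take a large integer $N\ge 12/\eps$. Put $\gamma=\pi/N$, $M=\lceil(1-\eps)N\rceil<N$ and $\kappa=\sin(\eps\pi/4)$. To {\it split} an edge $\sigma$ of length $|\sigma|$ and direction $\varphi\in\mathbb R$ is to replace it by two consecutive edges, its children, of length $|\sigma|/(2\cos\gamma)$ and directions $\varphi\pm\gamma$. Summing a geometric series, we see that all descendants of $\sigma$ lie within $2\gamma|\sigma|$ of $\sigma$.

Start with $[0,1]$, of direction $0$. The {\it range} of an edge is the smallest interval containing its direction and those of its ancestors. An edge is {\it finished} if its range has length $M\gamma$. At each step we split all unfinished edges.

Let $R\ni0$ be an interval of length $M\gamma$ with ends in $\gamma\mathbb Z$. Call $\sigma$ an {\it $R$-edge} if its range lies in $R$. Define the {\it weight} of an edge as its scalar product with the unit vector in the middle direction of $R$. Weight is additive under splitting. The $R$-edges and their children make angles at most $(M/2+1)\gamma\le(1-\eps/2)\pi/2$ with that vector, so their weights are at least $\kappa$ times their lengths. This has two consequences.

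(a) A collection of $R$-edges, none of which descends from another, has total weight at most $1$. Hence its total length is at most $1/\kappa$.

(b) The total length of the unfinished edges after $n$ steps tends to $0$. Indeed, start from an unfinished $R$-edge $\sigma$ and always turn by $+\gamma$. Within $M$ steps we reach a first edge which is finished or is not an $R$-edge. Its weight is at least $\kappa2^{-M}|\sigma|$. So every $M$ steps the total weight of the unfinished $R$-edges is multiplied by at most $1-\kappa2^{-M}$. Every edge is an $R$-edge for one of the finitely many $R$, and (b) follows.

Stop when the unfinished edges have total length at most $\gamma$. For these put $G_j=\T$. For a finished edge with range $R$ put $G_j=\{\pm ie^{i\varphi}:\varphi\in R\}$, so that $|G_j|=M/N\ge1-\eps$.

Fix $\omega$, and let $\sigma_j$ be finished with ${\rm dist}(\omega,G_j)\le\gamma/2$. Its range contains a direction $k\gamma$, $|k|\le M$, such that one of the points $\pm ie^{ik\gamma}$ is within $\gamma$ of $\omega$. At most six integers $k$ can occur. For each of them consider the edges $\sigma$ of direction $k\gamma$ which have no earlier ancestor of this direction. They are $R$-edges for $R=[(k-M)\gamma,k\gamma]$ if $k\ge0$, and for $R=[k\gamma,(k+M)\gamma]$ if $k<0$. By (a), their total length is at most $1/\kappa$. The map $\langle\omega,\cdot\rangle$ sends such an edge $\sigma$, together with all its descendants, into an interval of length $5\gamma|\sigma|$. So the set in the lemma has length at most $30\gamma/\kappa+\gamma$, which is less than $\eta$ for large $N$.
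\qed

\begin{proposition}\label{P:thin}
Every neighborhood of $[a,b]$ contains a thin Jordan arc from $a$ to $b$.
\end{proposition}
\pf
Consider the complete space of continuous paths $[0,1]\to\C$ from $a$ to $b$, with the uniform metric. The paths with $\eps$-thin image form an open set, by lower semicontinuity of $|V_x|$. We show that this set is dense for each $\eps\in(0,1)$. Baire's theorem then gives a path near $[a,b]$ with thin image. This image contains a Jordan arc from $a$ to $b$, which is also thin.

Let $\Gamma_0$ be a polygonal path from $a$ to $b$, of length $L$. Let $Y^\delta$ be the set of $(y,\omega')\in\C\times\T$ such that $y+\omega'\in C(x,1)$ for some $x$ with ${\rm dist}(x,\Gamma_0)\le\delta$ and $|x-y|\ge2-\delta$. For $\delta=0$ this means $y+2\omega'\in\Gamma_0$, so the slices of $Y^0$ are finite. By (S) we can fix $\delta\in(0,1)$ such that all slices of $Y^\delta$ have measure $<\eps/4$.

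Apply Lemma \ref{L:blind} with $\eps/4$ and a number $\eta$ to be chosen. Cut $\Gamma_0$ into segments $[x_i,x_i+v_i]$ with $0<|v_i|\le\lambda$, and replace each of them by $x_i+v_i\Pi$. The resulting path $\Gamma$ tends uniformly to $\Gamma_0$ as $\lambda\to0$. Define compact sets
$$G=\bigcup_{i,j}\,(x_i+v_i\sigma_j)\times\frac{v_i}{|v_i|}G_j,$$
$$Z(G)=\{(y,\omega'):\ y+\omega'=x+\omega\ \mbox{ for some }(x,\omega)\in G,\ |x-y|\ge\eps\}.$$
We claim that for suitable $\eta$ and all small $\lambda$ every slice $Z(G)_y$ has measure $<\eps/2$.

The points $x$ with $|x-y|\ge2-\delta$ contribute less than $\eps/4$. For the others, $u=x-y$ satisfies $\eps\le|u|\le2-\delta$, and
$$\omega'=e^{i\psi(u)},\qquad \omega=\omega(u):=e^{i\psi(u)}-u,\qquad \psi(u)=\arg u\pm\arccos\frac{|u|}2 .$$
Fix the sign. Differentiating $|\omega(u)|^2=1$ gives $d\psi=\beta(u)\langle\omega(u),du\rangle$, where $\beta=1/\langle\omega,ie^{i\psi}\rangle$. On the annulus $\eps/2\le|u|\le2-\delta/2$ the local branches of $\psi$ are smooth and $|\beta|\le K=K(\eps,\delta)$.

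Suppose that the $i$-th copy of $\Pi$ contributes, and put $u_i=x_i-y$. For small $\lambda$ and $x=x_i+v_ip$, $p\in\Pi$, Taylor's formula gives
$$\omega(u)=\omega(u_i)+O(\lambda),\qquad \psi(u)=\psi(u_i)+\beta(u_i)|v_i|\langle\omega_i,p\rangle+O(\lambda|v_i|),$$
where $\omega_i=\omega(u_i)\ov v_i/|v_i|$. The constants depend only on $\eps,\delta,\Pi$. By the first formula, for small $\lambda$ only edges with ${\rm dist}(\omega_i,G_j)\le\gamma/2$ contribute. The number of edges of $\Pi$ is fixed, so by the second formula the corresponding values of $\psi$ lie in a set of length at most $(K\eta+O(\lambda))|v_i|$. The sum over $i$ and both signs is at most $2L(K\eta+O(\lambda))$. Choosing first $\eta$ and then $\lambda$ small proves the claim.

By (S), the claim remains true for a small closed neighborhood $G'$ of $G$ in $\C\times\T$. The open set $V={\rm int}\,G'\setminus Z(G')$ shows that $\Gamma$ is $\eps$-thin.
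\qed

\subsection{Construction of the function}

Let $\Gamma$ be a thin arc, $X=\Gamma\times\T$, and $\pi(x,\omega)=x+\omega$. Let $\mathcal A$ be the closed algebra of all $F\in C(X)$ such that each $F(x,\cdot)$ extends analytically into $\Delta$. We write $\|F\|$ for the uniform norm, and $\|F\|_1$ for the maximum over $x$ of the mean of $|F(x,\cdot)|$. We look for elements of $\mathcal A$ of the form $f\circ\pi$.

\begin{lemma}\label{L:correct}
Let $F\in\mathcal A$, $g\in C(\pi(X))$ and $d,\eta>0$, with $\|F-g\circ\pi\|\le d$. Then there are $F'\in\mathcal A$ and $g'\in C(\pi(X))$ such that
$$\|F'-g'\circ\pi\|\le 2d/3,\qquad\|F'-F\|\le2d,\qquad\|F'-F\|_1\le\eta .$$
\end{lemma}
\pf
Put $e=F-g\circ\pi$. For small $\eps$ take the set $V$ from the definition of thinness. Below, $o(1)$ refers to $\eps\to0$ and is uniform on $X$.

By (S), there is a smooth function $u:\C\times\T\to[0,1]$ which equals $1$ on $X\setminus V$ and whose support has slices of measure $<\eps$. Let $\tilde u$ be its conjugate function in $\omega$. Put
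$$\Psi=\eps^{-1/4}(u+i\tilde u),\qquad Q=\frac{\Psi}{1+\Psi}.$$
Then ${\rm Re}\,\Psi\ge0$, and the mean of $|\Psi(x,\cdot)|^2$ is at most $2\eps^{1/2}$. Hence $Q\in\mathcal A$ and
\begin{equation}\label{E:peak}
|Q-\tfrac12|\le\tfrac12,\qquad\|Q\|_1=o(1),\qquad|1-Q|\le\eps^{1/4}\ \mbox{ on }X\setminus V .
\end{equation}

The distance from $Qe$ to $\mathcal A$ is $o(1)$. Indeed, by Fej\'er's theorem $e$ is a uniform limit of functions $\omega^{-n}E$ with $E\in\mathcal A$, and $|Q|\le 1$. For fixed $n$ and $E$, the function $\omega^{-n}EQ$ has at most $n$ Fourier terms of negative order, each bounded by $\|E\|\,\|Q\|_1$. So there is $F'\in\mathcal A$ with
$$F'=F-Qe+o(1)=g\circ\pi+(1-Q)e+o(1).$$
For small $\eps$ it satisfies the last two inequalities of the lemma.

Fix $z\in\pi(X)$. If the fiber $\pi^{-1}(z)\subset X$ meets $V$, let $e_z$ be the value of $e$ at a point of the intersection. Otherwise let $e_z=0$. Any two points of this intersection are within $2\eps$ of each other, so $e=e_z+o(1)$ on it. By the first inequality in (\ref{E:peak}),
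$$|(1-Q)e-e_z/2|\le d/2+o(1)$$
there. By the last inequality in (\ref{E:peak}), the same bound holds on the rest of the fiber. Thus, for small $\eps$ and every $z$, the function $F'$ differs on $\pi^{-1}(z)$ by less than $2d/3$ from the constant $g(z)+e_z/2$. By compactness, the same constant serves for all nearby fibers. Gluing these constants by a partition of unity on $\pi(X)$, we obtain $g'$.
\qed

\noindent
{\bf End of the proof of Theorem \ref{T:wild}.}
Take $\Gamma$ from Proposition \ref{P:thin}. Choose $x_0,x_1\in\Gamma$ with $0<|x_0-x_1|\le1/2$, and a continuous $\chi:\Gamma\to[0,1]$ with $\chi(x_j)=j$. Start with $F_0(x,\omega)=\chi(x)$ and $g_0=0$. Apply Lemma \ref{L:correct} repeatedly, with $d=(2/3)^n$ and $\eta=2^{-n}/10$, $n=0,1,\dots$ The functions $F_n$ and $g_n\circ\pi$ converge uniformly to the same limit $f\circ\pi\in\mathcal A$, where $f$ is continuous and
$$\|f\circ\pi-\chi\|_1\le1/5 .$$
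Extend $f$ continuously to $\C$. It extends analytically inside every $C(x,1)$, $x\in\Gamma$.

If $f$ were analytic in $U=\bigcup_{x\in\Gamma}D(x,1)$, then Cauchy's formula in $D(x_j,1)$ would give $|f(x_0)-j|\le2/5$ for both $j=0$ and $j=1$. This is impossible.

Finally, suppose that $f=\sum_{j=0}^nh_j\ov z^j$ in $U$, with analytic $h_j$, $n\ge1$ and $h_n\not\equiv0$. Each circle $C(x,1)$, $x\in\Gamma$, has an arc in $U$. By boundary uniqueness, the analytic extension from this circle equals $\sum h_j(z)(\ov x+(z-x)^{-1})^j$. It has no pole at $x$, so $h_n(x)=0$. Thus $h_n$ vanishes on $\Gamma$, hence identically, a contradiction.
\qed

\section{Concluding remarks}\label{S:concluding}

\begin{itemize}
\item The interior of $\Omega$ may be larger than $U$. Assume (A) and (B). If $f$ is of class $C^\nu$, as in \cite{A}, then the conclusion of Theorem \ref{T:main} holds in the whole interior. Indeed, each point of $E={\rm int}\,\Omega\setminus U$ lies on the boundary of a disc which misses $E$. So $E$ is covered by countably many Lipschitz graphs. By the theorems of Baire and Painlev\'e, it is removable for the continuous function $\partial_{\ov z}^\nu f$, which is analytic in $U$. For continuous functions $U$ cannot be enlarged in this way. The function $\ov z^2/z$ $2$-extends from every circle which does not surround $0$, and a family of such circles can cover a neighborhood of $0$.

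\item Circles cannot be replaced by convex analytic curves, even for $\nu=0$ and polynomial $f$. Fix a small $\kappa>0$. For $0\le s\le1$ put
$$\Phi_s(u)=A_s\Bigl(\frac{(1-s)u}{1-\kappa u}+\frac{su}{1+\kappa u}\Bigr)+B_s,$$
with real $A_s,B_s$ such that $\Phi_s(\pm\kappa)=\pm1$. Then $\Phi_s$ maps $\Delta$ conformally onto a convex domain, a classical two-point quadrature domain. On its boundary $\ov z=\Phi_s(1/u)$, and this function extends inside with at most simple poles at $z=\pm1$. For $s=0$ and $s=1$ the boundary is a circle centered at $1$ and at $-1$, respectively. Adding the smaller concentric circles, we get a chain of ovals from $1$ to $-1$. The function $\ov z(z^2-1)$, of the type used in \cite{AG} for disconnected families, extends analytically inside all of them. The dependence on the parameter is only piecewise analytic, so this does not contradict \cite{A1}.

\item Rectifiability of the given family was used only in Lemma \ref{L:coherent}, to show that a $C^1$ function is constant on an arc of its critical points. Theorem \ref{T:wild} is thus an instance of Whitney's phenomenon \cite{W}. We do not know the least smoothness of $f$, between $C^0$ and $C^2$, for which the criterion holds for all continuous families.
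\end{itemize}

\end{document}
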